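\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definitions}{Definitions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}

\title[Riedtmann configurations which are not simple-minded]{Riedtmann configurations which are not simple-minded in stable module categories and negative cluster categories}
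\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a symmetric algebra of dimension $24$ with a maximal system of stable orthogonal bricks, in the sense of Pogorza\l y, which is not a simple-minded system. This answers a question of Dugas in the setting in which it was asked. The construction extends to the negative cluster category of every smooth projective variety, in every negative Calabi--Yau dimension. These systems are infinite. We also give a counterexample with three objects over a self-injective Artinian ring.
\end{abstract}

\maketitle

\section*{Introduction}

The Auslander--Reiten conjecture predicts that stably equivalent algebras have equally many non-projective simple modules. One way to approach it is to find axioms, internal to the stable category of a self-injective algebra, which characterise the images of the simple modules under stable equivalences. Two sets of axioms have been proposed, and both start from a set of pairwise orthogonal bricks. A \emph{simple-minded system} \cite{KL} must generate the category by extensions. A \emph{maximal system of stable orthogonal bricks} \cite{Po} need only detect objects by non-zero morphisms, but none of its members may be fixed by the Auslander--Reiten translate $\tau$. Without this last requirement, one speaks of a \emph{Riedtmann configuration} or a \emph{weakly simple-minded system}.

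Over a self-injective algebra which is not local Nakayama, every simple-minded system satisfies Pogorza\l y's axioms \cite{CLZ}. Dugas \cite[Introduction]{Dugas} raised the question of whether the two notions really differ. For representation-finite algebras, Riedtmann configurations are simple-minded \cite{KL}.

Coelho Sim\~oes \cite{CS} defined both notions in each Calabi--Yau (CY) dimension $w\leq -1$, and proved that they differ in the category $\sT_w$ generated by a $w$-spherical object. That category is not the stable category of a finite-dimensional algebra. A Riedtmann configuration which is not simple-minded is also known over a domestic Brauer graph algebra; see \cite[\S 2]{Zhang}. As far as we know, the existing examples over algebras rely on homogeneous tubes, which Pogorza\l y's axioms exclude. Our first result answers the question with all of his axioms in force.

\begin{introtheorem}[see Theorem \ref{thm:symmetric}]\label{A}
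For each $n\geq 2$ and each algebraically closed field $\kk$, there is a symmetric $\kk$-algebra of dimension $(n+1)2^{n+1}$ whose stable category contains a Riedtmann configuration $\sS$ with the following properties.
\begin{enumerate}
\item $\tau X\not\simeq X$ for all $X\in\sS$. Thus $\sS$ is a maximal system of stable orthogonal bricks.
\item $\sS$ does not generate the stable category, even as a thick subcategory. In particular, it is not a simple-minded system.
\item $\sS$ has cardinality $|\kk|$, while the algebra has $n+1$ simple modules.
\end{enumerate}
\end{introtheorem}

Hence Pogorza\l y's axioms neither characterise the images of the simple modules nor bound their number.

The reason for Theorem \ref{A} is geometric. Let $Y$ be a smooth projective variety of dimension $n$. In its negative cluster category $\sC_w(Y)$, every skyscraper sheaf has period $m=n+|w|$. A \emph{colouring} $c\colon Y(\kk)\to\bZ/m$ therefore selects one shift of each skyscraper sheaf, and we call the resulting set $\sS_c$.

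\begin{introtheorem}[see Theorem \ref{thm:classification} and Corollary \ref{cor:distinct}]\label{B}
Let $w\leq -1$ and $n\geq 1$. The set $\sS_c$ is never a $w$-simple-minded system. It is a $w$-Riedtmann configuration provided that no irreducible subvariety of dimension $e\geq 1$ has all its colours among $e$ consecutive residues. This condition is also necessary if $n\leq 3$, and every $Y$ has a colouring which satisfies it.
\end{introtheorem}

There is a similar criterion for $w$-Hom configurations. Thus the three classes of objects which are distinguished in $\sT_w$ in \cite{CS} are distinct in every $\sC_w(Y)$. The mutation theory, on the other hand, changes. In $\sT_w$, an object of a $w$-Riedtmann configuration has at most $|w|-1$ replacements \cite{CS}.

\begin{introtheorem}[see Corollary \ref{cor:mutation}]
The category $\sC_w(Y)$ has a $w$-Riedtmann configuration in which every object has at least $|w|+n-1$ replacements.
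\end{introtheorem}

All these configurations are infinite. Zhang has conjectured that every \emph{finite} Riedtmann configuration over a self-injective algebra is simple-minded; see \cite[\S 4]{CX}, and see \cite{Bis} for biserial algebras. We show that the corresponding statement for Artinian rings is false.

\begin{introtheorem}[see Theorem \ref{thm:finite}]\label{D}
There is a self-injective Artinian ring with radical cube zero and two simple modules whose stable category has a Riedtmann configuration with three objects which is not a simple-minded system.
\end{introtheorem}

This ring is not finite over its centre. We do not settle Zhang's conjecture for finite-dimensional algebras, nor the Auslander--Reiten conjecture. Theorem \ref{D} does show that a proof of the former must use more than the chain conditions and self-injectivity.

The proof of Theorem \ref{A} uses the complexes of Bernstein, Gelfand and Gelfand \cite{BGG} and the rank varieties of Aramova, Avramov and Herzog \cite{AAH}. The idea of using a differential field to collapse a family of modules to a single module is due to Cozzens \cite{Cozzens}. It was applied to tame bimodules by Ringel \cite{Ringel}; see also \cite{Schmidmeier}.

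\section{Definitions and basic properties}

In this section we fix the terminology and prove a result on periodic complexes which underlies Theorems \ref{A} and \ref{B}. Throughout, $\kk$ is an algebraically closed field, $D=\Hom_\kk(-,\kk)$ and $w\leq -1$. In a triangulated category we write $\Ext^i(x,y)=\Hom(x,\Sigma^iy)$.

\subsection{The objects}
We follow \cite{CS}, but allow arbitrary division rings as endomorphism rings, as in \cite{Dugas}. This matters only in Section \ref{sec:finite}.

\begin{definitions}
A set $\sS$ of objects of a triangulated category $\sT$ is \emph{$w$-orthogonal} if each $s\in\sS$ has a division ring of endomorphisms, $\Hom(s,s')=0$ for distinct $s,s'\in\sS$, and $\Ext^i(s,s')=0$ for all $s,s'\in\sS$ and $w+1\leq i\leq -1$. A $w$-orthogonal set $\sS$ is
\begin{enumerate}
\item a \emph{$w$-Hom configuration} if for each $x\neq 0$ there are $s\in\sS$ and $w\leq i\leq 0$ with $\Ext^i(s,x)\neq 0$;
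\item a \emph{left $w$-Riedtmann configuration} if for each $x\neq 0$ there are $s\in\sS$ and $w+1\leq i\leq 0$ with $\Ext^i(s,x)\neq 0$;
\item a \emph{right $w$-Riedtmann configuration} if the condition in (2) holds with $\Ext^i(x,s)$ in place of $\Ext^i(s,x)$;
\item a \emph{$w$-Riedtmann configuration} if it satisfies (2) and (3);
\item a \emph{$w$-simple-minded system} if the closure of $\bigcup_{i=w+1}^0\Sigma^i\sS$ under extensions and summands is $\sT$.
\end{enumerate}
\end{definitions}

In a $w$-CY Krull--Schmidt category, (1) is equivalent to the definition in \cite{CS}. We drop the prefix when $w=-1$. In that case, the extension closure of $\sS$ is already closed under summands \cite[Lemma 2.7]{Dugas}; the proof given there uses only orthogonality and the octahedral axiom.

\begin{lemma}\label{lem:leftright}
Suppose that $\Hom(x,\Sigma^ws)\simeq D\Hom(s,x)$ for all $s\in\sS$ and $x\in\sT$. Then $\sS$ is a left $w$-Riedtmann configuration if and only if it is a right one.
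\end{lemma}

\begin{proof}
We have $\Ext^i(x,s)\simeq D\Ext^{w+1-i}(s,\Sigma^{-1}x)$, and $i\mapsto w+1-i$ permutes $\{w+1,\dots,0\}$.
\end{proof}

\subsection{The categories}
Let $Y$ be a connected smooth projective variety over $\kk$ of dimension $n\geq 1$, with canonical bundle $\omega$. Write $\sD^b(Y)$ for the bounded derived category of coherent sheaves and $\mathbb{S}$ for its Serre functor. Put
\[
m=n+|w|,\qquad F=\mathbb{S}\Sigma^{-w}=\Sigma^m(-\otimes\omega).
\]
The \emph{negative cluster category} $\sC_w(Y)$ is the perfect derived category of Keller's dg orbit category \cite{Keller} of $\sD^b(Y)$ by $F$. We use the following features of this construction.

\begin{itemize}
\item There is an exact functor $\pi\colon\sD^b(Y)\to\sC_w(Y)$ with $\pi F\simeq\pi$, whose image generates $\sC_w(Y)$ as a thick subcategory. We have
\[
\Hom(\pi E,\pi E')=\bigoplus_{j\in\bZ}\Hom_Y(E,F^jE'),
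\]
with the composition of the orbit category.
\item There is an exact functor $\rho\colon\sC_w(Y)\to\sD(\mathrm{Qcoh}\,Y)$ with
\[
\Hom(\pi E,N)\simeq\Hom_Y(E,\rho N),\qquad \rho\pi E\simeq\bigoplus_{j\in\bZ}F^jE .
\]
\end{itemize}
The functor $\rho$ is restriction of dg modules. Here we identify $\sD(\mathrm{Qcoh}\,Y)$ with the derived category of the dg category of perfect complexes on $Y$.

\begin{lemma}\label{lem:rho}
Let $N\in\sC_w(Y)$ and $E\in\sD^b(Y)$.
\begin{enumerate}
\item The cohomology sheaves of $\rho N$ are coherent.
\item If $N\neq 0$, then $\rho N\neq 0$.
\item $\Hom(N,\Sigma^w\pi E)\simeq D\Hom(\pi E,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The objects with this property form a thick subcategory. It contains each $\pi E$, since only finitely many $F^jE$ have cohomology in a given degree.

(2) If $\rho N=0$, then there are no non-zero maps to $N$ from the image of $\pi$, and so there are none from $N$.

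(3) The space $\Hom(\pi E,\Sigma^w\pi E)$ has $\Hom_Y(E,F\Sigma^wE)=\Hom_Y(E,\mathbb{S}E)$ as a summand. Projecting onto it and applying the Serre trace gives a linear form. Composition then gives a map $\Hom(N,\Sigma^w\pi E)\to D\Hom(\pi E,N)$ which is natural in $N$. For $N=\pi E'$ this is a finite direct sum of Serre duality isomorphisms. The five lemma extends the conclusion to all $N$.
\end{proof}

\subsection{Supports of periodic complexes}
Let $G$ be a possibly unbounded complex on $Y$ with coherent cohomology. For a scheme point $p\in Y$ with residue field $\kappa(p)$, write $G(p)=G\Lotimes\kappa(p)$. Put
\[
Z_i(G)=\{p\in Y\mid H^i(G(p))\neq 0\},\qquad Z(G)=\bigcup_{i\in\bZ}Z_i(G).
\]

\begin{lemma}\label{lem:closed}
Each $Z_i(G)$ is closed.
\end{lemma}

\begin{proof}
We may work on an affine open set. Every $\kappa(p)$ has flat dimension at most $n$, so replacing $G$ by its truncation $\tau_{\leq i+n}G$ does not change $H^i(G(p))$. The truncation is quasi-isomorphic to a bounded above complex of finitely generated free modules. The claim follows because the rank of a matrix is lower semicontinuous.
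\end{proof}

\begin{lemma}\label{lem:koszul}
Let $R$ be a regular local ring of dimension $r$ with residue field $\kappa$. Let $G$ be a complex of $R$-modules with finitely generated cohomology, and suppose that $H^j(G)\neq 0$.
\begin{enumerate}
\item $H^j(G\Lotimes\kappa)\neq 0$.
\item If all cohomology modules of $G$ have finite length, then $H^i(G\Lotimes\kappa)\neq 0$ for $j-r\leq i\leq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We obtain $G\Lotimes\kappa$ by successively taking the cones of the $r$ members of a regular system of parameters. If $G'$ is the cone of multiplication by a non-unit $t$ on $G$, there are exact sequences
\[
0\to H^i(G)/tH^i(G)\to H^i(G')\to\ker\bigl(t\mid H^{i+1}(G)\bigr)\to 0.
\]
So $G'$ has finitely generated cohomology, and $H^j(G')\neq 0$ by Nakayama's lemma. In case (2), the cohomology of $G'$ again has finite length. Moreover $t$ is nilpotent on $H^j(G)$, so $H^{j-1}(G')\neq 0$ as well. Both claims follow by induction.
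\end{proof}

An \emph{interval of length $r$} in $\bZ/m$ is the image of a set of $r$ consecutive integers. It is empty if $r\leq 0$. For a closed subvariety $Z$ and a map $c\colon Y(\kk)\to\bZ/m$, we write $c(Z)$ for $c(Z(\kk))$.

\begin{proposition}\label{prop:key}
Let $G\neq 0$ have coherent cohomology, and suppose that $Z_{i+m}(G)=Z_i(G)$ for all $i$. Let $c\colon Y(\kk)\to\bZ/m$ be a map and let $d\geq 1$. Assume that
\[
y\notin Z_{c(y)-i}(G)\qquad\text{for all }y\in Y(\kk)\text{ and }0\leq i\leq d-1.
\]
Then there is an irreducible closed subvariety $Z$, of some dimension $e\geq 0$, such that $c(Z)$ lies in an interval of length $m-n-d+e$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:closed} and periodicity, $Z(G)$ is closed. By Lemma \ref{lem:koszul}(1), it is the union of the supports of the cohomology sheaves of $G$. In particular it is non-empty.

Let $Z$ be an irreducible component of $Z(G)$, with dimension $e$ and generic point $\eta$. The stalk $G_\eta$ is not acyclic, and its cohomology modules have finite length over the regular local ring $\cO_{Y,\eta}$, which has dimension $n-e$. By Lemma \ref{lem:koszul}(2), there is an integer $a$ such that $\eta\in Z_i(G)$ for $a\leq i\leq a+n-e$. These sets are closed, so they all contain $Z$.

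The assumption now says that $c(Z)$ avoids the residues of $a,\dots,a+n-e+d-1$. The complement of these residues is an interval of length $m-n-d+e$.
\end{proof}

\section{Configurations of points in $\sC_w(Y)$}

In this section we determine when a colouring of $Y$ gives a $w$-Riedtmann or $w$-Hom configuration, and we then consider mutations.

For $y\in Y(\kk)$ we have $F\cO_y\simeq\Sigma^m\cO_y$, and hence $\Sigma^m\pi\cO_y\simeq\pi\cO_y$. Given a colouring $c\colon Y(\kk)\to\bZ/m$, we may therefore define
\[
s_y=\Sigma^{-n-c(y)}\pi\cO_y,\qquad \sS_c=\{s_y\mid y\in Y(\kk)\}.
\]

\begin{definitions}
A colouring $c$ is \emph{spread} if there is no irreducible closed subvariety $Z$ of dimension $e\geq 1$ such that $c(Z)$ lies in an interval of length $e$. It is \emph{weakly spread} if the same holds with intervals of length $e-1$.
\end{definitions}

The main result is the following. Its proof takes up the next three lemmas.

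\begin{theorem}\label{thm:classification}
For every colouring $c$, the set $\sS_c$ is $w$-orthogonal and does not generate $\sC_w(Y)$ as a thick subcategory. Moreover:
\begin{enumerate}
\item if $c$ is spread, then $\sS_c$ is a $w$-Riedtmann configuration;
\item if $c$ is weakly spread, then $\sS_c$ is a $w$-Hom configuration;
\item if $n\leq 3$, then the converses of \textup{(1)} and \textup{(2)} hold.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:orthogonal}
The set $\sS_c$ is $w$-orthogonal, and $\pi\cO_Y$ is not in the thick subcategory which it generates.
\end{lemma}

\begin{proof}
Skyscraper sheaves at different points have no extensions in any degree, so the same holds for their images under $\pi$. Next,
\[
\Ext^i(\pi\cO_y,\pi\cO_y)\simeq\bigoplus_{j\in\bZ}\Ext_Y^{i+jm}(\cO_y,\cO_y),
\]
and $\Ext_Y^*(\cO_y,\cO_y)$ is concentrated in degrees $0,\dots,n$. As $m=n+|w|$, the sum is $\kk$ for $i=0$ and vanishes for $w+1\leq i\leq -1$.

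The objects $N$ for which $Z(\rho N)$ is a finite set of closed points form a thick subcategory. It contains $\sS_c$, but $Z(\rho\pi\cO_Y)=Y$.
\end{proof}

The derived dual of $\cO_y$ is $\Sigma^{-n}\cO_y$. Hence, for all $N\in\sC_w(Y)$,
\begin{equation}\label{eq:fibre}
\Ext^i(s_y,N)\simeq\Ext_Y^{i+n+c(y)}(\cO_y,\rho N)\simeq H^{c(y)+i}\bigl((\rho N)(y)\bigr).
\end{equation}
The left-hand side is $m$-periodic in $i$. So the closed sets $Z_i(\rho N)$ and $Z_{i+m}(\rho N)$ have the same closed points, and they are therefore equal.

\begin{lemma}
Statements \textup{(1)} and \textup{(2)} of Theorem \ref{thm:classification} hold.
\end{lemma}

\begin{proof}
Let $N\neq 0$, and suppose that $\Ext^{-i}(s_y,N)=0$ for all $y$ and all $0\leq i\leq d-1$. By Lemma \ref{lem:rho} and \eqref{eq:fibre}, Proposition \ref{prop:key} applies to $G=\rho N$. It gives an irreducible subvariety $Z$ of dimension $e$ such that $c(Z)$ lies in an interval of length $|w|-d+e$.

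Take $d=|w|$. The length is $e$, and $e\geq 1$ because $c(Z)$ is non-empty. So $c$ is not spread. Thus a spread colouring gives a left $w$-Riedtmann configuration, which is also a right one by Lemmas \ref{lem:leftright} and \ref{lem:rho}(3). Taking $d=|w|+1$ proves (2) in the same way.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $Z\subseteq Y$ be an irreducible closed subvariety of dimension $e$, and assume that $e\leq 2$ or $Z=Y$. If $c(Z)$ lies in an interval of length $e$ (resp.\ $e-1$), then $\sS_c$ is not a $w$-Riedtmann (resp.\ $w$-Hom) configuration.
\end{lemma}

\begin{proof}
Let $M$ be the direct image on $Y$ of the structure sheaf of the normalisation of $Z$. The normalisation is Cohen--Macaulay in the given cases, so $M$ has depth $e$ at each closed point of $Z$. By the Auslander--Buchsbaum formula, its projective dimension there is $n-e$.

For $a\in\bZ$, put $N=\Sigma^{-a-n+e}\pi M$, which is non-zero. Each $Z_i(\rho N)$ is contained in $Z$, and it is empty unless $i$ is congruent to one of $a,\dots,a+n-e$.

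Let $d=|w|$ (resp.\ $d=|w|+1$). By assumption, we can choose $a$ so that $c(Z)$ avoids the residues of $a,\dots,a+n-e+d-1$. Then \eqref{eq:fibre} gives $\Ext^{-i}(s_y,N)=0$ for all $y$ and all $0\leq i\leq d-1$.
\end{proof}

When $n\leq 3$, Lemma \ref{lem:converse} covers all subvarieties. This completes the proof of Theorem \ref{thm:classification}.

\subsection{Existence of spread colourings}
Choose a finite morphism $(f_0:\dots:f_n)\colon Y\to\bP^n$, and define
\begin{equation}\label{eq:colouring}
c_0(y)=\min\{i\mid f_i(y)\neq 0\}\in\{0,\dots,n\}.
\end{equation}
These $n+1$ values are distinct modulo $m$.

\begin{lemma}\label{lem:colouring}
On an irreducible closed subvariety $Z$ of dimension $e$, the colouring $c_0$ takes at least $e+1$ values. In particular, $c_0$ is spread.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being clear. Let $e\geq 1$, and let $i$ be the least value of $c_0$ on $Z$. Then $f_i$ is a section of an ample line bundle which does not vanish identically on $Z$. So its zero set in $Z$ has a component of dimension $e-1$. On this component $c_0$ takes at least $e$ values, and all of them exceed $i$.
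\end{proof}

\begin{corollary}\label{cor:distinct}
Every $\sC_w(Y)$ has a $w$-Riedtmann configuration which is not a $w$-simple-minded system, and a $w$-Hom configuration which is not a $w$-Riedtmann configuration.
\end{corollary}

\begin{proof}
The first is $\sS_{c_0}$. For the second, let $c_1=\min(c_0,n-1)$. It takes at least $e$ values on every subvariety of dimension $e$, so it is weakly spread. Since $c_1(Y)$ lies in an interval of length $n$, Lemma \ref{lem:converse} applies with $Z=Y$.
\end{proof}

\subsection{Number of replacements}
A \emph{replacement} of an object $s$ in a $w$-Riedtmann configuration $\sS$ is an object $s^*\not\simeq s$ such that $(\sS\setminus\{s\})\cup\{s^*\}$ is again a $w$-Riedtmann configuration.

\begin{corollary}\label{cor:mutation}
There is a colouring $c$ such that $\sS_c$ is a $w$-Riedtmann configuration in which each object has at least $|w|+n-1$ pairwise non-isomorphic replacements.
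\end{corollary}

\begin{proof}
There are at most $|\kk|$ irreducible curves in $Y$, and each has $|\kk|$ closed points. Index the triples $(C,i,t)$, with $C$ such a curve, $i\in\bZ/m$ and $t\in\mathbb{N}$, by the ordinals less than a cardinal which is at most $|\kk|$. For each triple in turn, give the colour $i$ to a point of $C$ which is not yet coloured. Colour the remaining points arbitrarily.

Every curve now takes each of the $m$ colours infinitely often. A subvariety of dimension $e\geq 1$ contains a curve, and $e\leq n<m$. So $c$ is spread, and it stays spread if we change its value at one point. Hence each $\Sigma^js_y$ with $1\leq j\leq m-1$ may be substituted for $s_y$.

It remains to see that the $m$ shifts of $s_y$ are pairwise non-isomorphic. If $m\nmid j$, then a morphism $s_y\to\Sigma^js_y$ comes from $\Ext_Y^{>0}(\cO_y,\cO_y)$. A composite of $n+1$ shifts of it therefore vanishes, so it is not invertible.
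\end{proof}

\section{Maximal systems of stable orthogonal bricks}

We now prove Theorem \ref{A}. We work directly with modules, so this section does not depend on the construction of $\sC_w(Y)$.

Let $V$ be a vector space with basis $x_0,\dots,x_n$, let $\Lambda$ be its exterior algebra, and put $m=n+1$. Let $A_n$ be the algebra given by the quiver with vertex set $\bZ/m$ and arrows $x_0,\dots,x_n\colon i\to i+1$ at each vertex $i$, subject to the relations
\[
x_a^2=0,\qquad x_ax_b+x_bx_a=0.
\]
Its left modules are the $\bZ/m$-graded $\Lambda$-modules. It has $n+1$ simple modules and dimension $(n+1)2^{n+1}$.

\begin{lemma}
The algebra $A_n$ is symmetric.
\end{lemma}

\begin{proof}
Write $A_n=\bigoplus_i\Lambda e_i$, and let $\lambda(u)$ be the coefficient of $x_0\cdots x_n$ in $u\in\Lambda$. Put $t(ue_i)=(-1)^{ni}\lambda(u)$. This is well defined because $nm$ is even. The associated bilinear form is non-degenerate, as that of $\lambda$ is.

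Let $u,u'$ have degrees $d,d'$ with $d+d'=m$. Then $dd'\equiv nd'\pmod 2$, so
\[
t(u'e_i\cdot ue_{i+d'})=(-1)^{n(i+d')+dd'}\lambda(uu')=t(ue_{i+d'}\cdot u'e_i).
\]
On all other products of monomials, $t$ vanishes in both orders.
\end{proof}

For $0\neq v\in V$ and $i\in\bZ/m$, let $X_{v,i}$ be the module $\Lambda/\Lambda v$ with its generator in degree $i$. The annihilator of $v$ is $\Lambda v$. Hence $\Omega X_{v,i}\simeq X_{v,i+1}$, and $X_{v,i}$ embeds as $\Lambda v$ in the projective-injective module generated in degree $i-1$. It follows that
\begin{equation}\label{eq:stable}
\stHom(X_{v,i},N)\simeq\ker(v\mid N_i)/vN_{i-1}
\end{equation}
for every module $N$.

Let $Y=\bP^n$ be the space of lines in $V$, and let $\xi_0,\dots,\xi_n$ be the basis of $H^0(\cO(1))=DV$ dual to the $x_a$. Following \cite{BGG}, we attach to a finite-dimensional module $N$ the unbounded complex
\[
G_N=\bigl(\cdots\to N_i\otimes\cO(i)\to N_{i+1}\otimes\cO(i+1)\to\cdots\bigr)
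\]
with differential $\partial=\sum_ax_a\otimes\xi_a$. By \eqref{eq:stable},
\begin{equation}\label{eq:bgg}
H^i\bigl(G_N([v])\bigr)\simeq\stHom(X_{v,i},N).
\end{equation}
In particular $Z_{i+m}(G_N)=Z_i(G_N)$.

The next lemma is well known for $\bZ$-graded modules \cite{AAH,BGG}. We include the proof for our grading.

\begin{lemma}\label{lem:dade}
If $G_N$ is acyclic, then $N$ is projective.
\end{lemma}

\begin{proof}
Let $P=\kk[\xi_0,\dots,\xi_n]$, and let $H$ be the homology of $N\otimes P$ with respect to $\partial$. It is a finitely generated $P$-module, graded by polynomial degree. The Koszul resolution of $\kk$ over $\Lambda$ identifies $H_j$ with the ungraded group $\Ext^j_\Lambda(\kk,N)$.

After inverting $\xi_a$, the differential module $N\otimes P$ becomes a direct sum of the sections over $\{\xi_a\neq 0\}$ of $m$ twists of $G_N$. So $H[\xi_a^{-1}]=0$ for every $a$, and $H$ is finite-dimensional. Thus $\Ext^j_\Lambda(\kk,N)=0$ for large $j$. As $\Lambda$ is local and self-injective, $N$ is free over $\Lambda$. Comparing dimensions shows that its graded projective cover is an isomorphism.
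\end{proof}

\begin{theorem}\label{thm:symmetric}
Let $c$ be a spread colouring of $\bP^n$ with values in $\bZ/(n+1)$. For example, let $c([v])$ be the index of the first non-zero coordinate of $v$. Then
\[
\sS=\{X_{v,c([v])}\mid [v]\in\bP^n(\kk)\}
\]
is a Riedtmann configuration in $\stmod A_n$ of cardinality $|\kk|$. The thick subcategory which it generates contains no simple module. If $n\geq 2$, then $\tau X\not\simeq X$ for all $X\in\sS$.
\end{theorem}

\begin{proof}
The example is spread by Lemma \ref{lem:colouring}.

\emph{Orthogonality.} If $u$ and $v$ are linearly independent, then multiplication by $v$ is exact on $\Lambda/\Lambda u$, which is the exterior algebra of $V/\kk u$. So $\stHom(X_{v,i},X_{u,j})=0$ for all $i,j$, by \eqref{eq:stable}. On $X_{v,i}$ the element $v$ acts as zero. This module has components in degrees $i,\dots,i+n$, which are distinct modulo $m$, so its component of degree $i$ is $\kk$. Hence $\stHom(X_{v,i},X_{v,i})\simeq\kk$.

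\emph{Detection of objects.} Suppose that $N$ is not projective and that $\stHom(X,N)=0$ for all $X\in\sS$. By Lemma \ref{lem:dade} and \eqref{eq:bgg}, Proposition \ref{prop:key} applies to $G_N$ with $d=1$. It gives a subvariety of dimension $e$ whose colours lie in an interval of length $e$. This is impossible for $e=0$, and for $e\geq 1$ it contradicts the choice of $c$. So $\sS$ is a left Riedtmann configuration. The stable category of a symmetric algebra is $(-1)$-CY, so $\sS$ is also a right one by Lemma \ref{lem:leftright}.

\emph{Failure of generation.} By \eqref{eq:bgg}, the modules $N$ for which $Z(G_N)$ is a finite set of closed points form a thick subcategory of $\stmod A_n$. The first step shows that it contains $\sS$. For a simple module $N$, however, $\partial=0$ and so $Z(G_N)=\bP^n$.

\emph{The translate.} Since $A_n$ is symmetric, $\tau X_{v,i}\simeq\Omega^2X_{v,i}\simeq X_{v,i+2}$. If $n\geq 2$, then $i+2\neq i$ in $\bZ/m$, so this module and $X_{v,i}$ have different tops.
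\end{proof}

\begin{remark}
For $n=1$ the modules $X_{v,i}$ lie in homogeneous tubes, and the example is of the known kind. The first new case is the algebra $A_2$, of dimension $24$. There $\sS$ consists of a plane, a line and a point of four-dimensional modules, each of $\tau$-period three.
\end{remark}

\section{A finite configuration}\label{sec:finite}

For $n=1$, the configuration in Theorem \ref{thm:symmetric} consists of one module together with a family parametrised by the affine line. In this section we twist the algebra $A_1$ by a derivation, so that all members of this family become isomorphic.

Let $(K,\delta)$ be a differential field of characteristic zero in which every square linear system $\delta u=Mu$ has an invertible solution matrix. A differentially closed field will do. One can also start from any such differential field and repeatedly adjoin the entries of a matrix $U$ of indeterminates with $\delta U=MU$. Let $C=\ker\delta$ be the field of constants.

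The map $\delta$ is surjective. Indeed, for $a\in K$ the system $\delta u_1=au_2$, $\delta u_2=0$ has a solution with $u_2\neq 0$, and then $\delta(u_1/u_2)=a$.

\subsection{The ring}
Let $\Lambda$ be the exterior algebra over $C$ on $x$ and $y$. Let $\theta$ be its derivation with $\theta(x)=0$ and $\theta(y)=x$. On $E=K\otimes_C\Lambda$, define
\[
(a\otimes u)(b\otimes v)=ab\otimes uv+a\,\delta(b)\otimes\theta(u)v.
\]
This product is associative, because $\theta^2=0$ and $\theta(u)\theta(v)=0$ for all $u,v$. The ring $E$ is generated by $K$, $x$ and $y$, subject to
\[
xa=ax,\qquad ya=ay+\delta(a)x,\qquad x^2=y^2=xy+yx=0\qquad(a\in K).
\]
It has basis $1,x,y,xy$ over $K$ on either side. It is local, and its radical $J$ satisfies $J^2=Kxy$ and $J^3=0$.

For $e=\alpha x+\beta y$ we compute
\begin{equation}\label{eq:products}
xe=\beta xy,\quad ye=(\delta(\beta)-\alpha)xy,\quad ex=-\beta xy,\quad ey=\alpha xy.
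\end{equation}
So the left and right socles of $E$ both equal $Kxy$. A local Artinian ring with simple left and right socles is self-injective \cite[\S 16]{Lam}. The formulas also show that, for $z\in\{x,y\}$, the left annihilator of $z$ is $Ez$ and its right annihilator is $zE$.

Grade $E=E_0\oplus E_1$ by $\bZ/2$, with $K$ even and $x,y$ odd. Graded left $E$-modules are the same as left modules over
\[
R=\begin{pmatrix}E_0&E_1\\E_1&E_0\end{pmatrix}.
\]
The ring $R$ is Artinian, with radical cube zero and two simple modules. Its indecomposable projective modules are the two shifts of $E$. They are injective as ungraded modules, and hence as graded modules. So $R$ is self-injective, and its stable category $\stmod R$ of finitely generated modules is triangulated.

\subsection{The configuration}
Let $X=E/Ex$, with its generator in degree $0$. For $i\in\bZ/2$, let $Y_i=E/Ey$, with its generator in degree $i$. As in \eqref{eq:stable}, the description of the annihilators gives
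\begin{equation}\label{eq:ringhom}
\begin{aligned}
\stHom(X,N)&\simeq\ker(x\mid N_0)/xN_1,\\
\stHom(Y_i,N)&\simeq\ker(y\mid N_i)/yN_{i+1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:pencil}
Let $U$ and $W$ be finite-dimensional $K$-vector spaces. Let $x\colon U\to W$ be linear, and let $y\colon U\to W$ be an additive map with $y(au)=ay(u)+\delta(a)x(u)$. If $y$ is bijective and $x$ is injective or surjective, then $U=W=0$.
\end{lemma}

\begin{proof}
Suppose first that $x$ is surjective. Choose a subspace $U'$ which $x$ maps isomorphically onto $W$. In a basis of $U'$, the map $(x|_{U'})^{-1}y$ has the form $u\mapsto\delta u-Mu$. If $W\neq 0$, this map has a non-zero kernel by the choice of $K$, contradicting the injectivity of $y$. So $W=0$, and then $U=0$.

Now let $x$ be injective. We use induction on $\dim W$, and we may assume that $W'=xU$ is a proper subspace of $W$. The map $U\to W/W'$ induced by $y$ is $K$-linear, so its kernel $U'$ is a subspace. The restrictions $x,y\colon U'\to W'$ again satisfy the hypotheses, with $x$ injective. By induction, $W'=0$. Hence $U=0$, and so $W=yU=0$.
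\end{proof}

\begin{theorem}\label{thm:finite}
The set $\sS=\{X,Y_0,Y_1\}$ is a Riedtmann configuration in $\stmod R$, and it is not a simple-minded system.
\end{theorem}

\begin{proof}
\emph{Orthogonality.} On $X=K\oplus Ky$, the element $x$ acts as zero and $y$ maps the first summand bijectively onto the second. By \eqref{eq:ringhom}, the stable endomorphism ring of $X$ is $K$, and $\stHom(Y_i,X)=0$.

On $Y_i=K\oplus Kx$, the element $x$ maps the first summand bijectively onto the second, and $y$ acts by $a\mapsto\delta(a)x$. Hence
\[
\stHom(X,Y_i)=0,\qquad \stHom(Y_i,Y_i)\simeq C,\qquad \stHom(Y_{i+1},Y_i)\simeq K/\delta K=0.
\]

\emph{The left Riedtmann condition.} Let $N$ have no non-zero projective summand, and suppose that $\stHom(S,N)=0$ for all $S\in\sS$. A homogeneous element which is not killed by $xy$ would generate a copy of the injective module $E$. So $J^2N=0$.

Choose a $K$-complement $U_i$ to $(JN)_i$ in $N_i$, and put $W_i=(JN)_{i+1}$. Then $N$ is the direct sum of the two submodules $U_i\oplus W_i$. On each of them, $x$ and $y$ map $U_i$ to $W_i$ and kill $W_i$.

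By \eqref{eq:ringhom}, the vanishing of $\stHom(Y_0,N)$ and $\stHom(Y_1,N)$ says that both maps $y\colon U_i\to W_i$ are bijective. The vanishing of $\stHom(X,N)$ says that $x\colon U_0\to W_0$ is injective and $x\colon U_1\to W_1$ is surjective. Lemma \ref{lem:pencil} gives $N=0$.

\emph{The right Riedtmann condition.} The relations show that $E$ has an anti-automorphism which fixes $K$ and $x$ and sends $y$ to $-y$. Composing $\Hom_E(-,E)$ with this anti-automorphism and with the shift of grading gives a duality of $\stmod R$. For $z\in\{x,y\}$ we have $\Hom_E(E/Ez,E)\simeq zE\simeq E/zE$, where the generator has odd degree. So the duality preserves $\sS$, and the right condition follows from the left one.

\emph{Failure of generation.} Projective modules have length divisible by four, so the parity of the length is well defined on $\stmod R$ and additive on triangles. Each member of $\sS$ has length two. Hence the extension closure of $\sS$ contains no simple module.
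\end{proof}

\begin{remark}
If $\delta$ is replaced by zero, the modules $E/E(y-ax)$ with $a\in K$ become pairwise orthogonal, and $\{X,Y_0,Y_1\}$ fails to detect those with $a\neq 0$. For our $\delta$ they are all isomorphic, since $\delta u=au$ has a non-zero solution. This is the step which is not available for finite-dimensional algebras.
\end{remark}

\end{document}
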